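\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ov}{\overline}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Automorphism groups of Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
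R\'emy, Thuillier, and Werner proved that the automorphism group of Drinfeld's half-space over $\F_q$ is $PGL_n(\F_q)$. We determine the automorphism group of every irreducible Deligne-Lusztig variety $X(w)$ of a simple group over $\F_q$, split or not, provided that $q \geq 3$ ($q \geq 4$ in type $G_2$), and for all $q$ in the case of $SL_n$. More precisely, we show that every isomorphism between two such varieties comes from a unique isomorphism of the underlying groups, so that the abstract variety $X(w)$ determines the group, the field, and the element $w$ up to a diagram automorphism. The proof identifies the closure of $X(w)$ with its log canonical model, and then ascends from the Tits building through the Bruhat order by means of a degree estimate. Using cyclic shifts, we also construct extra automorphisms in type $B_2$ over $\F_2$ and in type $G_2$ over $\F_3$.
\end{abstract}

\maketitle

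\section{Introduction}\label{S:intro}

Let $G$ be a connected reductive group over a finite field $\F_q$, with Frobenius endomorphism $F$. To each element $w$ of the Weyl group, Deligne and Lusztig \cite{DL} attached a smooth variety $X(w)$ of dimension $\ell(w)$ on which the finite group $G^F$ acts. The resulting action on cohomology has been studied in great detail. It is natural to ask whether $X(w)$ has any symmetries besides those coming from $G$, and how much of the triple $(G,F,w)$ is remembered by the variety.

In dimension one the answer is classical. The irreducible Deligne-Lusztig curves are open subsets of the projective line and of the Hermitian, Suzuki, and Ree curves, whose automorphism groups are known (see \cite{Sti}, \cite{HP}, \cite{HKT}). In higher dimension, the basic example is Drinfeld's half-space, the complement of all rational hyperplanes in $\PP^{n-1}$. It is the Deligne-Lusztig variety of the Coxeter element $s_1 s_2\cdots s_{n-1}$ for $SL_n$. Dat, Orlik, and Rapoport \cite{DOR} asked whether its automorphism group is $PGL_n(\F_q)$. R\'emy, Thuillier, and Werner \cite{RTW} proved that it is, using Berkovich geometry and the building to extend automorphisms to a compactification. Langer \cite{Lan} later showed that purely inseparable endomorphisms of the half-space need not extend to projective space. To our knowledge, the automorphism groups have not been determined for any other family of Deligne-Lusztig varieties of dimension greater than one.

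Neither question can be settled by the \'etale topology alone. If $w'$ is obtained from $w$ by a cyclic shift that preserves length, then there is a $G^F$-equivariant universal homeomorphism $X(w) \to X(w')$; see the proof of Theorem 1.6 in \cite{DL}. These two varieties are therefore interchangeable in representation theory. We will see that they are nevertheless almost never isomorphic.

In this paper we answer both questions for arbitrary Weyl group elements of full support in all Dynkin types, apart from some cases over the fields with two and three elements.

\subsection{Notation}\label{S:notation}

All varieties and morphisms are over $k = \ov{\F}_p$. Let $G$ be a simple, simply connected algebraic group over $k$, and let $F$ be the Frobenius endomorphism of an $\F_q$-structure on $G$, where $q=p^f$. Fix an $F$-stable Borel subgroup $B$ and an $F$-stable maximal torus $T \subset B$. The roots of $B$ are positive, and $\rho$ and $\rho^\vee$ are the half-sums of the positive roots and coroots. For $\lambda \in X^*(T)$ we have $\lambda \circ F = q\tau\lambda$, where $\tau$ is an automorphism of finite order which permutes the simple roots. Let $\kappa$ be the largest value of $\langle \alpha, \beta^\vee\rangle$ for roots $\alpha,\beta$. Thus $\kappa = 3$ in type $G_2$, and $\kappa=2$ otherwise.

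Let $W$ be the Weyl group and $S$ the set of simple reflections. For $s \in S$, write $\alpha_s$ and $\omega_s$ for the simple root and the fundamental weight. For $v \in W$, let $\supp(v)$ be the set of simple reflections below $v$ in the Bruhat order, and let $\supp_F(v)$ be the smallest $F$-stable subset of $S$ containing $\supp(v)$. We say that $v$ has \emph{full support} if $\supp_F(v) = S$. Put
$$\Cov(v) = \{ \beta > 0 \mid \ell(vs_\beta) = \ell(v)-1\},$$
so that the elements covered by $v$ are the $vs_\beta$ with $\beta \in \Cov(v)$.

Let $\B = G/B$ be the variety of Borel subgroups. We write $\pos(gB,hB) = v$ if $g^{-1}h \in BvB$. An \emph{$s$-line} is a fiber of the projection $\B \to G/P_s$. For $\lambda \in X^*(T)$, let $L(\lambda)$ be the line bundle on $\B$ whose local sections are the functions $c$ on $G$ with $c(gb) = \lambda(b)c(g)$. It has degree $\langle \lambda,\alpha_s^\vee\rangle$ on $s$-lines, and $F^*L(\lambda) \cong L(q\tau\lambda)$. The bundle $L(\rho)$ is ample.

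For an $F$-stable subset $J \subset S$, a \emph{residue of type $J$} is a fiber of the map $\B^F \to (G/P_J)^F$. The residues, ordered by reverse inclusion, are the simplices of the Tits building of $(G,F)$. The rank of this building is the number of $F$-orbits on $S$.

An isomorphism $\theta\colon (G,F) \to (G',F')$ is an isomorphism of algebraic groups such that $\theta F = F'\theta$. It induces isomorphisms $\B \to \B'$ and $(W,S) \to (W',S')$, which we also call $\theta$. The choice of an $F$-stable pinning gives $\Aut(G,F) = G_{\mathrm{ad}}^F \rtimes \Gamma$, where $\Gamma$ is the group of automorphisms of the Dynkin diagram which commute with $\tau$.

\subsection{Deligne-Lusztig varieties}\label{S:dlv}

For $v \in W$, put
$$X(v) = \{ x \in \B \mid \pos(x,Fx) = v\}.$$
Its closure $\ov X(v)$ is the union of the $X(u)$ with $u \leq v$. The preimage of $\ov X(v)$ in $G$ is the preimage of $\ov{BvB}$ under the Lang map $g \mapsto g^{-1}F(g)$, which is \'etale. Since Schubert varieties are normal, $\ov X(v)$ is normal of pure dimension $\ell(v)$.

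\begin{defn}
A \emph{stratum of type $v$} is a connected component $Y$ of $\ov X(v)$. Its \emph{boundary} is the reduced closed subscheme $\partial Y = Y \setminus X(v)$. The points of $Y \cap \B^F$ are its \emph{marked points}.
\end{defn}

By a theorem of Lusztig, a Deligne-Lusztig variety of a reductive group is irreducible if and only if its Weyl group element has full support (see \cite{BR}). Apply this to the Levi subgroup of type $J=\supp_F(v)$. We find that the strata of type $v$ are the fibers of $\ov X(v) \to (G/P_J)^F$. Hence taking marked points is a bijection from the strata of type $v$ to the residues of type $J$. It follows that if $Y$ has type $v$ and $u \leq v$, then $Y \cap \ov X(u)$ is a non-empty union of strata of type $u$.

If $w$ does not have full support, then $X(w)$ is a disjoint union of copies of a Deligne-Lusztig variety of a smaller group. We therefore consider the following problem.

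\begin{problem}\label{P:main}
Let $w$ have full support. Determine the automorphism group of the variety $X(w)$, and determine which other Deligne-Lusztig varieties are isomorphic to it.
\end{problem}

\subsection{Statement of the theorem}\label{S:thm}

Let $(G',F')$ be a second pair as in Section \ref{S:notation}, defined over a possibly different finite subfield of $k$. Objects attached to it carry a prime. An isomorphism $\theta\colon (G,F) \to (G',F')$ maps $X(w)$ isomorphically onto $X'(\theta w)$. Our main result says that there are no other isomorphisms.

\begin{theorem}\label{T:main}
Suppose that $q > \kappa$, or that $G$ is split of type $A$. Let $w \in W$ and $w' \in W'$ have full support. Then every isomorphism of varieties $X(w) \to X'(w')$ is induced by a unique isomorphism $\theta\colon (G,F) \to (G',F')$, and $w' = \theta w$.
\end{theorem}

\begin{cor}\label{T:maincor}
Suppose that $q > \kappa$, or that $G$ is split of type $A$. Let $w, w' \in W$ have full support, and let $\Gamma_w$ be the stabilizer of $w$ in $\Gamma$.
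\begin{enumerate}
\item The automorphism group of $X(w)$ is $G_{\mathrm{ad}}^F \rtimes \Gamma_w$.
\item The varieties $X(w)$ and $X(w')$ are isomorphic if and only if $w' \in \Gamma w$.
\end{enumerate}
\end{cor}

The theorem of \cite{RTW} is the case $G = SL_n$, $w = s_1\cdots s_{n-1}$ of part (1). Part (2) shows, for instance, that the $2^{n-2}$ Coxeter varieties of $SL_n$ are pairwise non-isomorphic up to the symmetry of the diagram, although they are all related by cyclic shifts.

The hypothesis excludes $q=2$ for groups other than $SL_n$, and $q=3$ in type $G_2$. It cannot be dropped: in Section \ref{S:except} we show that the conclusion is false for $B_2$ over $\F_2$ and for $G_2$ over $\F_3$. We do not determine the automorphism groups in the excluded cases, and we do not treat the Suzuki and Ree groups.

The proof has three steps. First, every isomorphism extends to the closures, because $\ov X(w)$ is the log canonical model of $X(w)$. This uses Iitaka's observation \cite{Iit} that logarithmic pluricanonical forms do not depend on the compactification. Second, the extension induces an isomorphism of buildings, and a theorem of Tits reduces us to the case where it is the identity on all strata of dimension at most one. The plan of extending to a compactification and using the building is also that of \cite{RTW}, where it is carried out by different means. The third step is the main new point. In characteristic $p$, a non-trivial automorphism of finite order can fix a large boundary divisor pointwise, so a global argument is needed. We show that when $q>\kappa$, the inclusion of a stratum $Y$ of dimension at least two is the only morphism $Y \to \B$ which is the identity on $\partial Y$.

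\section{Line bundles on strata}\label{S:bundles}

\subsection{Chevalley's formula}\label{S:chevalley}

Let $\lambda$ be dominant, and let $e_\lambda$ be a highest weight vector of the Weyl module of highest weight $\lambda$. For $v \in W$, fix a non-zero vector $e_{v\lambda}$ of weight $v\lambda$. Define a function $c_{v,\lambda}$ on $G$ by letting $c_{v,\lambda}(g)e_{v\lambda}$ be the component of weight $v\lambda$ of $ge_\lambda$. This function has no zeros on $BvB$, and
$$c_{v,\lambda}(bgb') = (v\lambda)(b)\,\lambda(b')\,c_{v,\lambda}(g) \qquad \text{for } g \in \ov{BvB} \text{ and } b,b' \in B.$$
Chevalley's formula \cite{Che} says that its restriction to $\ov{BvB}$ vanishes to order $\langle \lambda,\beta^\vee\rangle$ along $Bvs_\beta B$, for each $\beta \in \Cov(v)$.

Let $O(v) \subset \B \times \B$ be the set of pairs in relative position $v$. Then
\begin{equation}\label{E:section}
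(g,h) \longmapsto c_{v,\lambda}(g^{-1}h)
\end{equation}
defines a section of $L(-v\lambda) \boxtimes L(\lambda)$ on $\ov{O(v)}$ without zeros on $O(v)$.

Now let $Y$ be a stratum of type $v \neq 1$. For $\beta \in \Cov(v)$, let $D_\beta$ be the reduced divisor $Y \cap \ov X(vs_\beta)$. These divisors are non-zero, and $\partial Y = \sum_\beta D_\beta$. As in Section 9 of \cite{DL}, we restrict \eqref{E:section} to the graph of $F$. Orders of vanishing do not change, because the Lang map is \'etale. We obtain the linear equivalence
\begin{equation}\label{E:chevalley}
L(q\tau\lambda - v\lambda)|_Y \ \sim \sum_{\beta \in \Cov(v)} \langle \lambda,\beta^\vee\rangle D_\beta.
\end{equation}
By additivity, this holds for all $\lambda \in X^*(T)$. The operator $z = \tau^{-1}v$ has finite order, so $q\tau - v = q\tau(1-q^{-1}z)$ is invertible over $\Q$. Expanding its inverse in a geometric series gives
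\begin{equation}\label{E:inverse}
L(\lambda)|_Y \ \sim_\Q \sum_{\beta \in \Cov(v)} a_\beta(\lambda) D_\beta, \qquad a_\beta(\lambda) = \sum_{i \geq 0} q^{-i-1}\langle z^i\tau^{-1}\lambda, \beta^\vee\rangle.
\end{equation}

\subsection{A degree estimate}\label{S:degree}

Put $d = \dim Y$ and $A = L(\rho)|_Y$. For a line bundle or Weil divisor $M$ on $Y$, write $\deg M = M \cdot A^{d-1}$. Non-zero effective divisors have positive degree.

\begin{lemma}\label{T:restrict}
Suppose that $d \geq 2$. If two line bundles on $Y$ have isomorphic restrictions to $\partial Y$, then they have the same degree.
\end{lemma}

\begin{proof}
Equation \eqref{E:inverse} with $\lambda=\rho$ gives $\deg M = \sum_\beta a_\beta(\rho)\,(M \cdot A^{d-2}\cdot D_\beta)$.
\end{proof}

\begin{prop}\label{T:degree}
Let $\lambda \in X^*(T)$ satisfy $\langle \lambda,\gamma^\vee\rangle \leq q-1$ for all roots $\gamma$. Then $\deg L(\lambda)|_Y < \deg \partial Y$.
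\end{prop}

\begin{proof}
Both $z$ and $\tau$ permute the roots. Hence every pairing in the series \eqref{E:inverse} is at most $q-1$, and so $a_\beta(\lambda) \leq 1$ for all $\beta \in \Cov(v)$. It suffices to show that one of these inequalities is strict.

If not, then all of the pairings equal $q-1$. Let $n$ be the order of $z$, and put $\mu = \sum_{i=0}^{n-1} z^i\tau^{-1}\lambda$. Then $v\mu = \tau\mu$, and $\langle \mu,\beta^\vee\rangle > 0$ for all $\beta \in \Cov(v)$. Write $\mu = \mu_1-\mu_2$ with $\mu_1,\mu_2$ dominant. By Chevalley's formula, the rational section $c_{v,\mu_1}/c_{v,\mu_2}$ of $L(\mu)$ on the normal variety $\ov{BvB}/B$ has no poles. It is therefore regular, and it is non-zero at $vB$.

For every positive root $\beta$ with $v\beta<0$, the $T$-stable curve joining $vB$ and $vs_\beta B$ lies in this Schubert variety. The bundle $L(\mu)$ has degree $\langle\mu,\beta^\vee\rangle$ on this curve, and has a non-zero section there. Thus $\langle \mu,\beta^\vee\rangle \geq 0$ for all such $\beta$, with strict inequality for those in $\Cov(v)$. Summing, we get
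$$0 < \langle \mu, \rho^\vee - v^{-1}\rho^\vee\rangle = \langle \mu - v\mu,\rho^\vee\rangle = \langle \mu - \tau\mu,\rho^\vee\rangle = 0,$$
which is a contradiction.
\end{proof}

\section{Reduction to the building}\label{S:building}

Throughout this section, $w$ and $w'$ have full support, and $\phi\colon X(w) \to X'(w')$ is an isomorphism.

\subsection{The log canonical model}\label{S:logcan}

Fix a reduced expression $w = s_1\cdots s_r$. Consider the Bott-Samelson variety
$$\mathcal{Z} = \{(x_0,\dots,x_r) \in \B^{r+1} \mid \pos(x_{j-1},x_j) \in \{1,s_j\} \text{ for all } j\}$$
and its divisors $\Delta_j = \{x_{j-1} = x_j\}$. Let $Z \subset \mathcal{Z}$ be the locus $x_r = Fx_0$, and let $\Delta$ be the restriction of $\sum_j\Delta_j$ to $Z$. By Lemma 9.11 in \cite{DL}, the map $(x_0,x_r)$ is transversal to the graph of $F$, the variety $Z$ is smooth and projective, and $\Delta$ has simple normal crossings. The projection $x_0\colon Z \to \ov X(w)$ restricts to an isomorphism from $Z \setminus \Delta$ to $X(w)$.

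The canonical divisor of $Z$ is studied in \cite{Han} and \cite{GS}. We need the following logarithmic form of the formula, and we include its short proof.

\begin{lemma}\label{T:canonical}
We have $\OO(K_Z+\Delta) \cong x_0^*L((q-1)\rho)$.
\end{lemma}

\begin{proof}
Write $[\lambda]_j$ for the class of $x_j^*L(\lambda)$. We claim that
$$K_{\mathcal Z} + \textstyle\sum_j \Delta_j = -[\rho]_0 - [\rho]_r.$$
For $r=0$ this is the formula for $K_\B$. Adding the coordinate $x_j$ gives a $\PP^1$-bundle with relative canonical class $-[\alpha]_j$, where $\alpha = \alpha_{s_j}$. The section \eqref{E:section} shows that $\Delta_j = [\rho]_j - [\rho-\alpha]_{j-1}$. Moreover $[2\rho-\alpha]_{j-1} = [2\rho-\alpha]_j$, because $L(2\rho-\alpha)$ is pulled back from $G/P_{s_j}$. Hence
$$-[\rho]_{j-1} - [\alpha]_j + \Delta_j = [\rho-\alpha]_j - [2\rho-\alpha]_{j-1} = -[\rho]_j,$$
and the claim follows by induction.

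The normal bundle of $Z$ in $\mathcal Z$ is the pullback of the tangent bundle of $\B$ by $x_r$, with determinant $[2\rho]_r$. On $Z$ we have $[\rho]_r = q[\rho]_0$. Adjunction gives $K_Z+\Delta = (-1-q+2q)[\rho]_0$.
\end{proof}

\begin{prop}\label{T:extend}
The isomorphism $\phi$ extends to an isomorphism $\ov X(w) \to \ov X{}'(w')$.
\end{prop}

\begin{proof}
Choose $(Z',\Delta')$ for $w'$ as above. Since $Z$ is smooth and $Z'$ is projective, $\phi$ extends to a morphism $Z^\circ \to Z'$, where $Z^\circ \supset X(w)$ is an open subset of $Z$ whose complement has codimension at least two. The preimage of $\Delta'$ is contained in $\Delta$. A local equation of a component of $\Delta'$ therefore pulls back to a unit times a monomial in local equations of the components of $\Delta$. It follows, in any characteristic, that differential forms with logarithmic poles along $\Delta'$ pull back to forms with logarithmic poles along $\Delta$. We obtain maps
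$$\phi^*\colon H^0(Z', m(K_{Z'}+\Delta')) \longrightarrow H^0(Z^\circ, m(K_Z+\Delta)) = H^0(Z, m(K_Z+\Delta))$$
for $m\geq 0$. The same argument applies to $\phi^{-1}$, so these maps form an isomorphism of graded rings.

By Lemma \ref{T:canonical} and the normality of $\ov X(w)$, the ring on the right is the section ring of the ample line bundle $L((q-1)\rho)$ on $\ov X(w)$. Its Proj is $\ov X(w)$, and likewise for $w'$. The resulting isomorphism $\ov X(w) \to \ov X{}'(w')$ acts by $\phi^*$ on ratios of sections of equal degree, so it extends $\phi$.
\end{proof}

We denote the extension by $\phi$ as well.

\begin{prop}\label{T:strata}
The map $\phi$ induces a bijection between the strata in $\ov X(w)$ and the strata in $\ov X{}'(w')$, and $\phi(\partial Y) = \partial \phi(Y)$ for every such stratum $Y$. Its restriction $\B^F \to \B'^{F'}$ is an isomorphism of buildings.
\end{prop}

\begin{proof}
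We show by descending induction on $\dim Y$ that $\phi(Y)$ is a stratum with boundary $\phi(\partial Y)$. This is clear for $Y=\ov X(w)$. Any other stratum $Y$, say of type $v$, is an irreducible component of $\partial Y^+$ for some stratum $Y^+\subset \ov X(w)$ whose type $v^+$ covers $v$. By induction, $\phi(Y)$ is an irreducible component of $\partial\phi(Y^+)$, and hence it is a stratum.

We claim that $\partial Y$ is the intersection of $Y$ with the union of the other irreducible components of $\partial Y^+$. Indeed, the other components of type $v$ are disjoint from $Y$, and those of a different type are disjoint from $X(v)$. Conversely, a point of $\partial Y$ lies in $\ov X(u)$ for some $u$ covered by $v$. The Bruhat interval $[u,v^+]$ has length two, so it has a second middle element $v_1 \neq v$. The point then lies in $Y^+ \cap \ov X(v_1)$, which proves the claim. The same description holds for $\phi(Y) \subset \phi(Y^+)$, so $\phi(\partial Y) = \partial\phi(Y)$.

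Applying this to $\phi^{-1}$ as well gives the bijection on strata. The strata of dimension zero are the points of $\B^F$. Every $F$-stable subset of $S$ equals $\supp_F(v)$ for some $v \leq w$. The residues are therefore exactly the sets of marked points of the strata in $\ov X(w)$, and the last assertion follows.
\end{proof}

\subsection{Strata of dimension one}\label{S:curves}

Let $C$ be a stratum of type $s \in S$, and let $o$ be the size of the $F$-orbit of $s$. A direct computation in the corresponding Levi subgroup gives the following well-known description. If the reflections in the orbit commute, then $C \cong \PP^1$, and its marked points are $\PP^1(\F_{q^o})$. Otherwise the orbit has type $A_2$, and $C$ is the Hermitian curve, with genus $q(q-1)/2$ and $q^3+1$ marked points. In either case, $F$ maps $C$ to the stratum of type $F(s)$ with the same marked points, by a purely inseparable morphism of degree $q$.

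\begin{lemma}\label{T:curves}
Let $C_1$ and $C_2$ be one-dimensional strata in $\B$ with the same marked points, and let $\eta\colon C_1 \to C_2$ be an isomorphism which fixes each of them. Then $C_1 = C_2$ and $\eta$ is the identity.
\end{lemma}

\begin{proof}
The types of $C_1$ and $C_2$ lie in the same $F$-orbit, so $F^j(C_2) = C_1$ for some $0 \leq j<o$. The endomorphism $F^j\eta$ of $C_1$ has degree $q^j$ and fixes every marked point. By the inequality of Castelnuovo and Weil, an endomorphism of degree $e$ of a curve of genus $g$ is either the identity or has at most $1+e+2g\sqrt e$ fixed points. In the rational case we have $q^o+1 > 1+q^j$, and in the Hermitian case we have $q^3+1 > 1+q+q(q-1)\sqrt q$. Therefore $F^j\eta$ is the identity, and $j=0$.
\end{proof}

We recall the classification of isomorphisms of buildings, specialized to finite fields; see Theorem 5.8 in \cite{Tits}, and compare Theorems 30 and 36 in \cite{St}.

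\begin{theorem}[Tits]\label{T:tits}
Suppose that the buildings of $(G,F)$ and $(G',F')$ have rank at least two. Then every isomorphism between them is induced by a bijective isogeny $\psi\colon G \to G'$ with $\psi F = F'\psi$. This isogeny is a composite of a power of the $p$-th power Frobenius isogeny, an isomorphism, and at most one exceptional isogeny.
\end{theorem}

Exceptional isogenies exist only in types $B_n$, $C_n$, $F_4$ with $p=2$ and in type $G_2$ with $p=3$. Groups of these types are split. An exceptional isogeny has degree $p$ on the short root subgroups and degree one on the long root subgroups.

\begin{prop}\label{T:theta}
Suppose that $q > \kappa$, or that $G$ is split of type $A$. Then there is an isomorphism $\theta\colon (G,F) \to (G',F')$ which agrees with $\phi$ on $\B^F$.
\end{prop}

\begin{proof}
By Proposition \ref{T:strata}, the two buildings have the same rank.

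\vskip 5pt
\textit{Case (1): the rank is one.}
\vskip 5pt

Each group is $SL_2$ or $SU_3$, and $\phi$ identifies a one-dimensional stratum of one with a one-dimensional stratum of the other, respecting marked points. The genus and the number of marked points determine both the group and the field. We may thus assume that $(G,F) = (G',F')$. After composing with the graph automorphism of $SU_3$ if necessary, we may also assume that $\phi$ preserves a one-dimensional stratum $C$. This curve contains $\B^F$. For $SL_2$, the automorphisms of $C=\PP^1$ which preserve $\PP^1(\F_q)$ form $PGL_2(\F_q)$. For $SU_3$ we have $q \geq 3$, and the automorphism group of the Hermitian curve is $PGU_3(\F_q)$ by \cite{Sti}. In both cases, $\phi|_C$ comes from $G^F_{\mathrm{ad}}$.

\vskip 5pt
\textit{Case (2): the rank is at least two.}
\vskip 5pt

Let $\psi$ be given by Theorem \ref{T:tits}, and let $p^{e(s)}$ be its degree on the root subgroup of $\alpha_s$. Either $e(s)$ is constant, or an exceptional isogeny occurs and $e(s)$ takes two consecutive values. Comparing degrees in $\psi F = F'\psi$ shows that $F'$ is also an $\F_q$-Frobenius.

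Let $s \in \supp(w)$ be such that a stratum $C$ of type $s$ is rational. Then $\psi(C)$ and $\phi(C)$ are one-dimensional strata with the same marked points, so $F'^j\psi(C) = \phi(C)$ for some $j\geq 0$. The endomorphism $\phi^{-1}F'^j\psi$ of $C \cong \PP^1$ is purely inseparable of degree $N=p^{e(s)}q^j$, and it fixes every marked point. Since it fixes $0$, $1$, and $\infty$, it is the map $x \mapsto x^N$. Since it fixes all of $\F_q$, the integer $f$ divides $e(s)$.

If an exceptional isogeny occurs, then $G$ is split and this argument applies to every $s \in S$. Then $f$ divides two consecutive integers, so $q=p$. This contradicts our hypothesis. Hence $e(s)=e$ is constant. At most one $F$-orbit on $S$ has type $A_2$, and $\supp(w)$ meets every orbit, so the argument applies to at least one $s$. Thus $f$ divides $e$, and $\psi = \theta F^{e/f}$ for an isomorphism $\theta\colon G \to G'$. It satisfies $\theta F = F'\theta$, and it agrees with $\psi$, hence with $\phi$, on $\B^F$.
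\end{proof}

\section{Rigidity along the boundary}\label{S:rigid}

We now prove the statements which allow us to pass from the boundary of a stratum to the stratum itself. In this section, $Y$ is a stratum of type $v$ and of dimension $d \geq 2$.

\subsection{The general case}

\begin{prop}\label{T:rigid}
Suppose that $q>\kappa$. Let $x\colon Y \to \B$ be the inclusion, and let $y\colon Y \to \B$ be any morphism which agrees with $x$ on $\partial Y$. Then $y=x$.
\end{prop}

\begin{proof}
Let $u \in W$ be the relative position of $x$ and $y$ at the generic point of $Y$, and suppose that $u \neq 1$. The morphism $(x,y)$ maps $Y$ into $\ov{O(u)}$. Pulling back the section \eqref{E:section} attached to $u$ and $\rho$, we obtain a non-zero section $c$ of the line bundle
$$M = x^*L(-u\rho) \otimes y^*L(\rho).$$
Let $m \geq 1$ be minimal such that $\rho - u\rho = \gamma_1+\dots+\gamma_m$ for positive roots $\gamma_i$, with repetitions allowed.

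We claim that $c$ vanishes to order at least $m$ along each irreducible component $D$ of $\partial Y$. Let $R$ be the local ring of $Y$ at $D$. It is a discrete valuation ring, with maximal ideal $\mathfrak m$. Since $G \to \B$ is Zariski locally trivial, we can write $x = gB$ with $g \in G(R)$. The $R$-point $g^{-1}y$ of $\B$ reduces modulo $\mathfrak m$ to the base point, so it lies in the open cell $U^-B/B$, where $U^-$ is the unipotent radical of the opposite Borel subgroup. Therefore
$$y = gnB, \qquad n = \prod_{\gamma>0} u_{-\gamma}(t_\gamma), \qquad t_\gamma \in \mathfrak m,$$
where the $u_{-\gamma}$ parameterize the root subgroups. In the trivialization of $M$ given by $g$ and $gn$, the section $c$ equals $c_{u,\rho}(n)$. By comparing weights, this is a linear combination of monomials $\prod t_\gamma^{m_\gamma}$ with $\sum m_\gamma\gamma = \rho - u\rho$. Each of these lies in $\mathfrak m^m$, which proves the claim. It follows that
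$$\deg M \geq m \deg\partial Y.$$

On the other hand, $y^*L(\rho)$ and $x^*L(\rho)$ have the same degree by Lemma \ref{T:restrict}. Since $\kappa \leq q-1$, Proposition \ref{T:degree} applies to each root $\gamma_i$. Hence
$$\deg M = \deg L(\rho-u\rho)|_Y = \sum_{i=1}^m \deg L(\gamma_i)|_Y < m\deg\partial Y.$$
This contradiction shows that $u=1$, so that $y=x$.
\end{proof}

\subsection{Split groups of type $A$}

When $q=2$, Proposition \ref{T:degree} no longer applies to roots, but it still applies to minuscule weights. To use these, we must compare the two line bundles themselves rather than their degrees. We assume in this subsection that $G$ is split of type $A$, with $q$ arbitrary.

\begin{lemma}\label{T:sametype}
Let $Y_1$ be a stratum with $\partial Y_1 = \partial Y$, and let $\eta\colon Y \to Y_1$ be an isomorphism which is the identity on the boundary. Then $Y_1 = Y$.
\end{lemma}

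\begin{proof}
Let $v_1$ be the type of $Y_1$. Distinct strata of the same type are disjoint, so it suffices to show that $v_1 = v$. The elements $v$ and $v_1$ cover the same elements of $W$. In particular, they have the same length and the same support.

Suppose that $v_1 \neq v$. Brenti, Caselli, and Marietti proved that two distinct elements of a Coxeter group cannot both cover the same three elements (Theorem 3.2 in \cite{BCM}). Thus $\#\Cov(v) \leq 2$. The bundles $L(\omega_s)|_Y$ with $s \in \supp(v)$ are linearly independent, as their degrees on the lines in $Y$ show. By \eqref{E:inverse} they lie in the $\Q$-span of the $D_\beta$, so $\#\supp(v) \leq 2$. In type $A$ this leaves only $v=st$ and $v_1 = ts$, with $s$ and $t$ adjacent.

In this case $Y$ and $Y_1$ are smooth surfaces. Let $D_s$ and $D_t$ be the unions of the strata of types $s$ and $t$ in $Y$. They correspond to the roots $\alpha_t$ and $\alpha_s+\alpha_t$ in $\Cov(st)$. Taking $\lambda = \omega_t-\omega_s$ and $\lambda = \omega_s$ in \eqref{E:chevalley} gives
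$$D_s \sim L\bigl((q-1)(\omega_t-\omega_s)+\alpha_t\bigr)|_Y, \qquad D_t \sim L\bigl((q-1)\omega_s+\alpha_s\bigr)|_Y.$$
So in $Y$ the boundary $s$-lines have self-intersection $-q$, and the boundary $t$-lines have self-intersection $-1$. By symmetry, the boundary $s$-lines have self-intersection $-1$ in $Y_1$. Since $\eta$ fixes these lines, this is a contradiction.
\end{proof}

\begin{lemma}\label{T:torsion}
The boundary $\partial Y$ is connected. If $N$ is a line bundle on $Y$ of finite order $n$ prime to $p$, and $N|_{\partial Y}$ is trivial, then $N$ is trivial.
\end{lemma}

\begin{proof}
Every irreducible component of $\partial Y$ contains a marked point. The marked points form a residue, so any two of them are joined by a chain of lines in $\partial Y$. This proves the first assertion.

The bundle $N$ defines a connected \'etale cyclic cover $\pi\colon \widetilde Y \to Y$ of degree $n$. The variety $\widetilde Y$ is normal, hence irreducible. Since $\partial Y$ is connected, reduced, and projective, and $N|_{\partial Y}$ is trivial, the preimage of $\partial Y$ consists of $n$ disjoint copies of $\partial Y$.

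Put $H = \pi^*A$, which is ample, and $E = \sum_\beta a_\beta(\rho)D_\beta \sim_\Q A$. Then $\pi^*E = E_1+\dots+E_n$, where $E_i$ is the part supported on the $i$-th copy. Each $E_i$ is $\Q$-Cartier, and
$$E_i\cdot E_j\cdot H^{d-2} = 0 \quad (i \neq j), \qquad E_i^2\cdot H^{d-2} = E_i \cdot H^{d-1} = A^d>0.$$
If $n \geq 2$, then $(E_1-E_2)\cdot H^{d-1} = 0$ and $(E_1-E_2)^2\cdot H^{d-2} > 0$. This contradicts the Hodge index theorem.
\end{proof}

\begin{prop}\label{T:rigidA}
Suppose that $G$ is split of type $A$. Let $Y_1$ be a stratum with $\partial Y_1 = \partial Y$, and let $\eta\colon Y \to Y_1$ be an isomorphism which is the identity on the boundary. Then $Y_1=Y$ and $\eta$ is the identity.
\end{prop}

\begin{proof}
We have $Y_1=Y$ by Lemma \ref{T:sametype}. Fix $s \in S$ and put $L = L(\omega_s)|_Y$. The determinant $m$ of $q-v$ on $X^*(T)$ is congruent to $\pm1$ modulo $p$. By \eqref{E:chevalley}, the bundle $L^m$ is represented by a divisor supported on $\partial Y$. This divisor is fixed by $\eta$, so $N = \eta^*L \otimes L^{-1}$ satisfies $N^m \cong \OO_Y$. Also $N|_{\partial Y}$ is trivial. Lemma \ref{T:torsion} now gives an isomorphism $\eta^*L \cong L$. As $H^0(\partial Y,\OO) = k$, we may scale it so that it restricts to the identity of $L|_{\partial Y}$.

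For every $\sigma \in H^0(Y,L)$, the difference $\eta^*\sigma - \sigma$ is then a section of $L$ which vanishes on $\partial Y$. The weight $\omega_s$ is minuscule, so Proposition \ref{T:degree} gives $\deg L < \deg\partial Y$. Hence $\eta^*\sigma = \sigma$. It follows that the projection from $Y$ to the Grassmannian attached to $\omega_s$ is invariant under $\eta$. This holds for all $s$, and $\B$ embeds in the product of the Grassmannians, so $\eta$ is the identity.
\end{proof}

\section{Exceptional automorphisms}\label{S:except}

The following examples show that the hypothesis in Theorem \ref{T:main} is needed. They arise because, over the prime field, a cyclic shift and an exceptional isogeny can collapse the same tangent directions.

\begin{prop}\label{T:except}
Let $G$ be of type $B_2$ with $q=2$, or of type $G_2$ with $q=3$. Write $S = \{s,t\}$, where $\alpha_s$ is short. Then the surface $X(ts)$ has an automorphism which is not induced by an automorphism of $(G,F)$.
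\end{prop}

\begin{proof}
Let $\psi\colon G \to G$ be the exceptional isogeny which preserves $B$ and $T$ and satisfies $\psi^2=F$. It interchanges $s$ and $t$, so it induces a morphism $\psi\colon X(st) \to X(ts)$.

For $(x,x') \in O(st)$, let $\nu(x,x')$ be the unique point $x_1\in\B$ with $\pos(x,x_1) = s$ and $\pos(x_1,x') = t$. The cyclic shift of \cite{DL} is the morphism
$$c\colon X(st) \to X(ts), \qquad c(x) = \nu(x,Fx).$$
Its composite with the analogous morphism $X(ts) \to X(st)$ is $F$. Thus both $\psi$ and $c$ are finite and bijective. If $K$ is the function field of $X(st)$, they define subfields $K_\psi$ and $K_c$ of $K$. Both subfields contain $K^p$, because $q=p$.

We compare the kernels of the two differentials at a point $x$. Since $dF=0$, the tangent space of $X(st)$ at $x$ equals that of the Schubert cell $\Sigma = \{y \mid \pos(y,Fx) = st\}$, and $dc$ is the differential of $y \mapsto \nu(y,Fx)$ on $\Sigma$. This last map is an $\mathbb A^1$-bundle over an affine line, and its fibers are open subsets of $s$-lines. So the kernel of $dc$ is the tangent space of the $s$-line through $x$.

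The differential of $\psi$ kills the short root spaces, and maps each long root space isomorphically onto a root space. It therefore also kills the tangent space of the $s$-line. With respect to a maximal torus fixing $x$ and $Fx$, the tangent space of $\Sigma$ is the sum of one short and one long root space, so $d\psi$ has rank one on it. The two kernels are thus equal.

By Jacobson's correspondence, a field between $K^p$ and $K$ is determined by the derivations of $K$ which annihilate it. Hence $K_\psi = K_c$. As $X(ts)$ is normal, each of the homeomorphisms $\psi$ and $c$ identifies its structure sheaf with $\OO_{X(st)} \cap K_c$. So there is an automorphism $\sigma$ of $X(ts)$ with $\sigma c = \psi$.

Since $c$ is $G^F$-equivariant, we have $\sigma g\sigma^{-1} = \psi(g)$ on $X(ts)$ for all $g \in G^F$. Here $\Aut(G,F) = G_{\mathrm{ad}}^F = G^F$. This group acts faithfully on $\B^F\subset \ov X(ts)$, and hence on $X(ts)$. If $\sigma$ belonged to it, then $\psi$ would be an inner automorphism of $G^F$. This is false, because $\psi$ interchanges the non-conjugate parabolic subgroups $P_s^F$ and $P_t^F$.
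\end{proof}

\begin{remark}
This construction has no analog in simply laced types. For $q=2$ and $G$ simply laced, the only difficulty in rank at least two is the rigidity statement of Section \ref{S:rigid}. We do not know whether it holds for such groups other than $SL_n$.
\end{remark}

\section{Proof of the main theorem}\label{S:thmproof}

The results of Sections \ref{S:building} and \ref{S:rigid} combine into the following induction.

\begin{prop}\label{T:induction}
Suppose that $q > \kappa$, or that $G$ is split of type $A$. Let $w,w_1 \in W$ have full support, and let $\phi\colon X(w) \to X(w_1)$ be an isomorphism whose extension to $\ov X(w)$ fixes every point of $\B^F$. Then $w_1=w$ and $\phi$ is the identity.
\end{prop}

\begin{proof}
We prove by induction on $d$ that $\phi$ fixes every point of every stratum $Y \subset \ov X(w)$ of dimension $d$. For $d=0$ this is the hypothesis.

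Let $d \geq 1$. The boundary $\partial Y$ is a union of strata of smaller dimension, so $\phi$ is the identity on it. By Proposition \ref{T:strata}, $\phi(Y)$ is a stratum with boundary $\partial Y$. If $d=1$, then Lemma \ref{T:curves} shows that $\phi|_Y$ is the identity. If $d \geq 2$, we apply Proposition \ref{T:rigid} when $q>\kappa$, and Proposition \ref{T:rigidA} when $G$ is split of type $A$. This completes the induction.

Since $w$ has full support, $\ov X(w)$ is itself a stratum. Hence $\phi$ is the identity, and $X(w_1) = X(w)$ gives $w_1=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\phi\colon X(w) \to X'(w')$ be an isomorphism. It extends to the closures by Proposition \ref{T:extend}. By Proposition \ref{T:theta}, it agrees on $\B^F$ with an isomorphism $\theta\colon (G,F) \to (G',F')$. Proposition \ref{T:induction} applies to $\theta^{-1}\phi\colon X(w) \to X(\theta^{-1}w')$. It shows that $w' = \theta w$ and that $\phi$ is induced by $\theta$.

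For uniqueness, suppose that $\theta \in \Aut(G,F)$ acts trivially on $X(w)$. Then it acts trivially on $\B^F \subset \ov X(w)$. It also preserves $X(w_0)$, where $w_0$ is the longest element of $W$. By Proposition \ref{T:induction} it acts trivially on $X(w_0)$, which is dense in $\B$. Therefore $g^{-1}\theta(g)$ lies in every Borel subgroup, and so in the finite center of $G$, for all $g \in G$. Since $G$ is connected, $\theta$ is the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{T:maincor}]
Apply Theorem \ref{T:main} with $(G',F') = (G,F)$. Both parts follow, because $\Aut(G,F) = G_{\mathrm{ad}}^F \rtimes \Gamma$ acts on $W$ through $\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} C. Bonnaf\'e and R. Rouquier, \emph{On the irreducibility of Deligne-Lusztig varieties}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006), 37--39.

\bibitem{BCM} F. Brenti, F. Caselli, and M. Marietti, \emph{Special matchings and Kazhdan-Lusztig polynomials}, Adv. Math. \textbf{202} (2006), 555--601.

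\bibitem{Che} C. Chevalley, \emph{Sur les d\'ecompositions cellulaires des espaces $G/B$}, Proc. Sympos. Pure Math. \textbf{56}, Part 1, Amer. Math. Soc., 1994, 1--23.

\bibitem{DOR} J.-F. Dat, S. Orlik, and M. Rapoport, \emph{Period domains over finite and $p$-adic fields}, Cambridge Tracts in Math. \textbf{183}, Cambridge Univ. Press, 2010.

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. (2) \textbf{103} (1976), 103--161.

\bibitem{GS} U. G\"ortz and S. Schr\"oer, \emph{Deligne-Lusztig varieties whose canonical divisors have negativity}, arXiv:2605.02522.

\bibitem{HP} J. P. Hansen and J. P. Pedersen, \emph{Automorphism groups of Ree type, Deligne-Lusztig curves and function fields}, J. Reine Angew. Math. \textbf{440} (1993), 99--109.

\bibitem{Han} S. H. Hansen, \emph{Canonical bundles of Deligne-Lusztig varieties}, Manuscripta Math. \textbf{98} (1999), 363--375.

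\bibitem{HKT} J. W. P. Hirschfeld, G. Korchm\'aros, and F. Torres, \emph{Algebraic curves over a finite field}, Princeton Univ. Press, 2008.

\bibitem{Iit} S. Iitaka, \emph{On logarithmic Kodaira dimension of algebraic varieties}, Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 175--189.

\bibitem{Lan} A. Langer, \emph{Birational geometry of compactifications of Drinfeld half-spaces over a finite field}, Adv. Math. \textbf{345} (2019), 861--908.

\bibitem{RTW} B. R\'emy, A. Thuillier, and A. Werner, \emph{Automorphisms of Drinfeld half-spaces over a finite field}, Compos. Math. \textbf{149} (2013), 1211--1224.

\bibitem{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{Sti} H. Stichtenoth, \emph{\"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik. II}, Arch. Math. \textbf{24} (1973), 615--631.

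\bibitem{Tits} J. Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Math. \textbf{386}, Springer, 1974.

\end{thebibliography}

\end{document}
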